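\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\rmd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\tod{\overset{(d)}{\longrightarrow}}

\begin{document}
\title[Quadratic variation of the sum of two Hermite processes]
{The quadratic variation of the sum of two Hermite processes:
a short proof by log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clausel, Roueff, Taqqu and Tudor showed that the quadratic covariation of two
Hermite processes of consecutive orders, driven by the same Brownian motion, is
asymptotically normal. They deduced that the quadratic variation of the sum has
three asymptotic regimes. We give a short proof of both results. The norms of
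the kernels in the chaos expansion form a log-convex sequence, so only the
first and the last kernel have to be examined. The first is bounded in one line
and the last is an average against a periodic weight. The argument applies
unchanged to any two distinct orders, and the limit is then a Hermite variable
whose order is their difference.
\end{abstract}
\maketitle

\section{Introduction}

Given a process $Z$ and an arbitrary sequence of step sizes $\gamma_N>0$, write
$\Delta_iZ=Z_{\gamma_N(i+1)}-Z_{\gamma_Ni}$ and consider the centered quadratic
variation
\[
V_N(Z)=\sum_{i=0}^{N-1}\left[(\Delta_iZ)^2-\E(\Delta_iZ)^2\right].
\]
For fractional Brownian motion, its limit is normal or Rosenblatt according to
the Hurst parameter (see \cite{BM,GS,Taqqu}). For a Hermite process of order at
least two it is always Rosenblatt (see \cite{TV,CTV}). Clausel, Roueff, Taqqu
and Tudor \cite{CRTT} studied the sum $Z=X+Y$ of two Hermite processes of orders
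$q$ and $q+1$ built on one Brownian motion. Their central result
\cite[Theorem~2]{CRTT} is that the cross term $\sum_i\Delta_iX\,\Delta_iY$ is
asymptotically normal, with an explicit rate. It leads to their description
\cite[Theorem~4]{CRTT} of $V_N(X+Y)$, in which the cross term dominates for a
whole range of step sizes.

Our purpose is to give a simpler proof of these two theorems. Like \cite{CRTT},
we start from the product formula, which expands the cross term into multiple
integrals with kernels $F_0,\dots,F_q$, and we show that $F_q$ dominates. In
\cite{CRTT} the kernels are estimated one by one. Each $\|F_k\|^2$ is cut into
$N^2$ singular fourfold integrals. These are shown to be finite by the power
counting theorem, compared with a power of the lag, and summed, with separate
cases for a convergent, a logarithmic and a divergent series. This scheme of
estimating every chaos component goes back to \cite{TV,CTV}. It is also followed
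for Hermite random fields in \cite{Tran} and, with a more elaborate power
counting, for filtered generalized Hermite processes in \cite{Assaad}.

We replace all these estimates by three observations.
\begin{enumerate}
\item The sequence $k\mapsto\|F_k\|$ is log-convex, by H\"older's inequality.
It is therefore enough to compare $F_0$ with $F_q$.
\item The norm of $F_0$ involves only the covariances of $X$ and of $Y$, and the
crudest bound on it suffices.
\item Up to a power of $N$, $F_q$ is the kernel of the limit with a periodic
weight inserted, and this weight averages out.
\end{enumerate}
No fourfold integral is estimated and no series is summed. Nor does it matter
that the leading term is Gaussian, a fact on which the proof in \cite{CRTT}
relies (see Remark~1 there). We thus get the limit of the cross term for any two
distinct orders at no extra cost.

The tools are classical. H\"older's inequality is routinely applied to
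covariance sums in Breuer--Major theory (see e.g.\ \cite{NZ}), although we know
of no earlier use of (1) for variations of Hermite processes. Up to a constant,
$\|F_0\|^2$ is the variance of the cross term for independent processes, which
is considered in \cite[Theorem~3]{CRTT}. The averaging in (3) is Fej\'er's lemma
\cite[Chapter~II]{Zygmund}. The use of the step $1/N$ to obtain limits in
$L^2(\Omega)$ comes from \cite{NNT,TV,CTV}.

Section~\ref{s:prel} fixes the notation. The limit theorems for the separate
terms are stated in Section~\ref{s:main} and combined in Section~\ref{s:sum}.
Section~\ref{s:cross} contains the new proof for the cross term. The result for
a single process is only quoted in \cite{CRTT}; to be self-contained we prove it
in Section~\ref{s:single}. The one technical lemma is in Section~\ref{s:lemma},
and Appendix~\ref{s:app} lists the facts on multiple integrals that we use.

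\section{Preliminaries}\label{s:prel}

Let $B$ be a Brownian motion on $\R$ and $I_n$ the multiple Wiener--It\^o
integral of order $n$ with respect to $B$. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^n)$, and
$\beta$ for the beta function. For $0<a<1/2$ and $u,y\in\R$, set
\[
\varphi^a_u(y)=\beta(\tfrac12-a,2a)^{-1/2}\,(u-y)^{-1/2-a}\quad\text{if }y<u,
\qquad \varphi^a_u(y)=0\quad\text{otherwise}.
\]
For $a,b\in(0,1/2)$ and $u\ne v$, the substitution $y=u\wedge v-|u-v|s$ gives
\begin{equation}\label{e:rho}
\rho(u,v):=\int_\R\varphi^a_u(y)\varphi^b_v(y)\,\rmd y=c_\pm\,|u-v|^{-a-b},
\end{equation}
where $\pm$ is the sign of $v-u$ and $c_+,c_-\in(0,\infty)$ depend only on $a$
and $b$. The normalization makes $c_+=c_-=1$ when $a=b$. All our kernels are
nonnegative, so Tonelli's theorem justifies every exchange of integrals below.

Let $n\ge1$, $H\in(1/2,1)$ and $a=(1-H)/n$. For a bounded interval $J$, put
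\begin{equation}\label{e:L}
L^{a,n}_J=\int_J(\varphi^a_u)^{\otimes n}\,\rmd u,\qquad\text{so that}\qquad
\|L^{a,n}_J\|^2=\iint_{J^2}|u-u'|^{2H-2}\,\rmd u\,\rmd u'
=\frac{|J|^{2H}}{H(2H-1)}.
\end{equation}
The standard Hermite process of order $n$ and index $H$ is
\[
Z^{H,n}_t=c(H,n)\,I_n\big(L^{a,n}_{[0,t]}\big),\qquad
c(H,n)=\big(H(2H-1)/n!\big)^{1/2}.
\]
The variable $Z^{H,n}_1$ has variance one. Its law is $\mathcal N(0,1)$ for
$n=1$ and is called the Rosenblatt distribution for $n=2$.

For $\lambda>0$ we have
$L^{a,n}_{[0,\lambda t]}(\lambda y)=\lambda^{H-n/2}L^{a,n}_{[0,t]}(y)$. Hence
$\lambda^{-H}Z^{H,n}_{\lambda t}$, $t\geq0$, is the Hermite process built on the
Brownian motion $\lambda^{-1/2}B_{\lambda t}$. This Brownian motion does not
depend on $(H,n)$, so self-similarity holds \emph{jointly} for all the processes
$Z^{H,n}$.

Limits are taken as $N\to\infty$, and $x_N\ll y_N$ means $x_N/y_N\to0$. The
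letter $C$ stands for a positive constant that depends only on the orders and
indices and may change from line to line.

\section{Main results}\label{s:main}

\subsection{Main assumptions}

Fix integers $q,d\ge1$ and $H_1,H_2\in(1/2,1)$, and let
\begin{equation}\label{e:XY}
X=Z^{H_1,q},\qquad Y=Z^{H_2,q+d},\qquad
a=\frac{1-H_1}{q},\qquad b=\frac{1-H_2}{q+d}.
\end{equation}
The setting of \cite{CRTT} is $d=1$. Since $X$ and $Y$ are uncorrelated,
\[
V_N:=V_N(X+Y)=V_N^{(1)}+V_N^{(2)}+2V_N^{(3)},
\]
where
\[
V_N^{(1)}=V_N(X),\qquad V_N^{(2)}=V_N(Y),\qquad
V_N^{(3)}=\sum_{i=0}^{N-1}\Delta_iX\,\Delta_iY.
\]
Let $\sigma_N^{(j)}$ be the standard deviation of $V_N^{(j)}$. No condition is
imposed on $(\gamma_N)$.

\subsection{Asymptotic behavior of the three terms}

The first theorem is known \cite{BM,GS,Taqqu,CTV}. We state it for $V_N^{(1)}$;
it covers $V_N^{(2)}$ on replacing $(H_1,q)$ by $(H_2,q+d)$.

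\begin{theorem}\label{t:single}
Let $h_1=\max(1/2,1-2a)$. Let $\delta=1$ if $(q,H_1)=(1,3/4)$ and $\delta=0$
otherwise. Then
\[
\sigma_N^{(1)}\sim C\,\gamma_N^{2H_1}N^{h_1}(\log N)^{\delta/2}.
\]
If $q=1$ and $H_1\le3/4$, then $V_N^{(1)}/\sigma_N^{(1)}\tod\mathcal N(0,1)$. In
all other cases $V_N^{(1)}/\sigma_N^{(1)}\tod Z_1^{1-2a,2}$, and this
convergence holds in $L^2(\Omega)$ when $\gamma_N=1/N$.
\end{theorem}

The next statement is the central one. For $d=1$ it contains
\cite[Theorem~2]{CRTT}.

\begin{theorem}\label{t:cross}
We have
\[
\sigma_N^{(3)}\sim C\,\gamma_N^{H_1+H_2}N^{1-db}\qquad\text{and}\qquad
V_N^{(3)}/\sigma_N^{(3)}\tod Z_1^{1-db,d},
\]
and the convergence holds in $L^2(\Omega)$ when $\gamma_N=1/N$. In particular,
for $d=1$ the limit is $\mathcal N(0,1)$ and
$\sigma_N^{(3)}\sim C\,\gamma_N^{H_1+H_2}N^{1-(1-H_2)/(q+1)}$.
\end{theorem}

Theorem~\ref{t:cross} is proved in Section~\ref{s:cross} and
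Theorem~\ref{t:single} in Section~\ref{s:single}.

\section{Asymptotic behavior of the quadratic variation of the sum}
\label{s:sum}

Comparing the three rates gives \cite[Theorem~4]{CRTT}.

\begin{theorem}\label{t:sum}
Let $d=1$, $\nu_2=(1-H_2)/(q+1)$ and $\nu_1=\nu_2-1+h_1<\nu_2$.
\begin{enumerate}
\item If $\gamma_N^{H_2-H_1}\ll N^{\nu_1}(\log N)^{\delta/2}$, then
$V_N=V_N^{(1)}(1+o_P(1))$.
\item If $N^{\nu_1}(\log N)^{\delta/2}\ll\gamma_N^{H_2-H_1}\ll N^{\nu_2}$, then
$V_N=2V_N^{(3)}(1+o_P(1))$.
\item If $\gamma_N^{H_2-H_1}\gg N^{\nu_2}$, then $V_N=V_N^{(2)}(1+o_P(1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:single} gives $\sigma_N^{(2)}\sim C\gamma_N^{2H_2}N^{1-2b}$, and
$b=\nu_2$. With Theorem~\ref{t:cross} we get
\[
\frac{\sigma_N^{(1)}}{\sigma_N^{(3)}}\sim
C\,\frac{N^{\nu_1}(\log N)^{\delta/2}}{\gamma_N^{H_2-H_1}},\qquad
\frac{\sigma_N^{(2)}}{\sigma_N^{(3)}}\sim
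C\,\frac{\gamma_N^{H_2-H_1}}{N^{\nu_2}}.
\]
Since $N^{\nu_1}(\log N)^{\delta/2}\ll N^{\nu_2}$, in each case the term
$V_N^{(j)}$ named in the statement satisfies $\sigma_N^{(i)}\ll\sigma_N^{(j)}$
for $i\ne j$. Thus $V_N^{(i)}/\sigma_N^{(j)}\to0$ in $L^2(\Omega)$. The limit of
$V_N^{(j)}/\sigma_N^{(j)}$ is normal or Rosenblatt, so it has no atom at $0$
(see Appendix~\ref{s:app}). Therefore $V_N^{(i)}/V_N^{(j)}\to0$ in probability.
\end{proof}

\begin{remark}
By joint self-similarity, the $L^2(\Omega)$ limits also give the behavior
between cases (2) and (3). If
$\gamma_N^{H_2-H_1}/N^{\nu_2}\to\lambda\in(0,\infty)$, then
\[
V_N/\sigma_N^{(3)}\tod 2Z_1^{1-b,1}+C\lambda\,Z_1^{1-2b,2},
\]
where both variables on the right are built on $B$. An example is $q=1$,
$H_2=2H_1-1$ and $\gamma_N=1/N$, which is not covered by
\cite[Corollary~1]{CRTT}.
\end{remark}

\section{Proof of Theorem~\ref{t:cross}}\label{s:cross}

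By joint self-similarity, $V_N^{(3)}$ has the law of $(N\gamma_N)^{H_1+H_2}$
times the same sum computed with step $1/N$. We may therefore assume that
$\gamma_N=1/N$. Write $\varphi=\varphi^a$, $\psi=\varphi^b$ and
\[
J_i=\left[\tfrac iN,\tfrac{i+1}N\right),\qquad f_i=L^{a,q}_{J_i},\qquad
g_i=L^{b,q+d}_{J_i},\qquad D_N=\bigcup_{i=0}^{N-1}J_i\times J_i.
\]
The product formula \eqref{e:product} gives
\begin{equation}\label{e:chaos}
\sum_{i=0}^{N-1}\Delta_iX\,\Delta_iY=\sum_{k=0}^qM_k\,I_{2q+d-2k}(F_k),
\qquad F_k=\sum_{i=0}^{N-1}f_i\otimes_kg_i,
\end{equation}
where $M_k=c(H_1,q)\,c(H_2,q+d)\,k!\binom qk\binom{q+d}k>0$. By \eqref{e:rho},
each contracted variable contributes a factor $\rho(u,v)$, so that
\begin{equation}\label{e:F}
F_k=\iint_{D_N}\rho(u,v)^k\,
\varphi_u^{\otimes(q-k)}\otimes\psi_v^{\otimes(q+d-k)}\,\rmd u\,\rmd v.
\end{equation}

\begin{prop}\label{p:convex}
For $0\le k<m\le q$, we have $\|F_k\|\le\|F_0\|^{1-k/m}\,\|F_m\|^{k/m}$.
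\end{prop}

\begin{proof}
By \eqref{e:F} and \eqref{e:rho},
\[
\|F_k\|^2=\int_{D_N\times D_N}\rho(u,v)^k\rho(u',v')^k\,
|u-u'|^{-2a(q-k)}\,|v-v'|^{-2b(q+d-k)}\,\rmd u\,\rmd v\,\rmd u'\rmd v'.
\]
The integrand has the form $PQ^k$, where $P,Q\ge0$ do not depend on $k$. Apply
H\"older's inequality to $PQ^k=P^{1-k/m}(PQ^m)^{k/m}$.
\end{proof}

It remains to look at the two extreme kernels.

\medskip\noindent\emph{The kernel $F_0$.}
We have $\langle f_i,f_j\rangle\le\|f_0\|^2$ and $\langle g_i,g_j\rangle\ge0$.
Since $\sum_ig_i=L^{b,q+d}_{[0,1]}$, \eqref{e:L} gives
\begin{equation}\label{e:F0}
\|F_0\|^2=\sum_{i,j}\langle f_i,f_j\rangle\langle g_i,g_j\rangle
\le\|f_0\|^2\,\Big\|\sum_ig_i\Big\|^2=C\,N^{-2H_1}.
\end{equation}

\medskip\noindent\emph{The kernel $F_q$.}
For $0\le k\le q$, let $w_k$ be the $1$-periodic function equal to
$\int_0^1\rho(t,s)^k\,\rmd t$ at $s\in[0,1)$, and let $\bar w_k>0$ be its mean.
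It is bounded, because $k(a+b)\le(1-H_1)+(1-H_2)<1$. By homogeneity of $\rho$,
\begin{equation}\label{e:w}
\int_{J_i}\rho(u,v)^k\,\rmd u=N^{k(a+b)-1}\,w_k(Nv),\qquad v\in J_i.
\end{equation}
For $k=q$ the exponent equals $qb-H_1$, and no factor $\varphi_u$ is left in
\eqref{e:F}. Hence, by the averaging Lemma~\ref{l:average} below,
\begin{equation}\label{e:Fq}
N^{H_1-qb}\,F_q=\int_0^1w_q(Nv)\,\psi_v^{\otimes d}\,\rmd v
\longrightarrow\bar w_q\,L^{b,d}_{[0,1]}\qquad\text{in }L^2(\R^d).
\end{equation}

\medskip\noindent\emph{Conclusion.}
Proposition~\ref{p:convex} with $m=q$, \eqref{e:F0} and \eqref{e:Fq} give
$\|F_k\|=O(N^{kb-H_1})$. By \eqref{e:isom}, the terms $k<q$ of \eqref{e:chaos}
therefore tend to $0$ in $L^2(\Omega)$ after multiplication by $N^{H_1-qb}$.
Consequently
\[
N^{H_1-qb}\,V_N^{(3)}\longrightarrow M_q\bar w_q\,I_d\big(L^{b,d}_{[0,1]}\big)
=\frac{M_q\bar w_q}{c(1-db,d)}\,Z_1^{1-db,d}\qquad\text{in }L^2(\Omega).
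\]
This gives both the limit and the equivalent of the standard deviation. For a
general step, the rate becomes
$(N\gamma_N)^{H_1+H_2}N^{qb-H_1}=\gamma_N^{H_1+H_2}N^{1-db}$. \qed

\section{Proof of Theorem~\ref{t:single}}\label{s:single}

Write $H=H_1$. By self-similarity we may choose the step freely. The covariance
at lag $\ell$ of the unit increments of $X$ is
\[
r(\ell)=H(2H-1)\iint_{[0,1]^2}|\ell+u-u'|^{2H-2}\,\rmd u\,\rmd u'
\sim H(2H-1)|\ell|^{2H-2},\qquad|\ell|\to\infty.
\]

\medskip\noindent\emph{The Rosenblatt case.}
Here $q\ge2$ or $H>3/4$, which amounts to $4a<1$. Take $\gamma_N=1/N$. Formulas
\eqref{e:chaos}, \eqref{e:F}, \eqref{e:w} and Proposition~\ref{p:convex} remain
valid, with the same proofs, for $d=0$ and $Y=X$. The term $k=q$ of
\eqref{e:chaos} is then the mean, so $V_N^{(1)}$ is the sum of the terms
$k\le m:=q-1$. Define
\[
\varepsilon_N=\iint_{D_N}\rho^m\,\rmd u\,\rmd v=\bar w_mN^{1-2H-2a},\qquad
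K_N=\frac{F_m}{\varepsilon_N}=\int\varphi_u\otimes\varphi_v\,\rmd\mu_N(u,v),
\]
where $\mu_N$ is the probability measure on $D_N$ with density
$\rho^m/\varepsilon_N$. We claim that $K_N\to L:=L^{a,2}_{[0,1]}$ in
$L^2(\R^2)$.

By \eqref{e:w} and the symmetry of $\rho$, both marginals of $\mu_N$ have
density $w_m(Nv)/\bar w_m$ on $[0,1]$. The Cauchy--Schwarz inequality and
Lemma~\ref{l:average} give
\begin{align*}
\|K_N\|^2&=\iint|u-u'|^{-2a}|v-v'|^{-2a}\,\rmd\mu_N(u,v)\,\rmd\mu_N(u',v')\\
&\le\iint|v-v'|^{-4a}\,\rmd\mu_N(u,v)\,\rmd\mu_N(u',v')
=\Big\|\int_0^1\frac{w_m(Nv)}{\bar w_m}\,\varphi_v^{\otimes2}\,\rmd v\Big\|^2
\longrightarrow\|L\|^2.
\end{align*}
Next, $\mu_N$ gives mass $1/N$ to each square $J_i\times J_i$, so it converges
weakly to the uniform law on the diagonal of $[0,1]^2$. For fixed $y,z$, the
function $(u,v)\mapsto\varphi_u(y)\varphi_v(z)$ is nonnegative and lower
semicontinuous. Hence $\liminf K_N(y,z)\ge L(y,z)$ by the portmanteau theorem,
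and $\liminf\langle K_N,L\rangle\ge\|L\|^2$ by Fatou's lemma. Expanding
$\|K_N-L\|^2$ proves the claim.

If $q=1$ there is no other term. If $q\ge2$, then
$r(\ell)^2=O(|\ell|^{-4aq})=o(|\ell|^{-4a})$. Since $4a<1$,
\[
\|F_0\|^2=C\,N^{-4H}\sum_{i,j=0}^{N-1}r(i-j)^2=o(N^{2-4H-4a})
=o(\varepsilon_N^2),
\]
and Proposition~\ref{p:convex} gives $\|F_k\|=o(\varepsilon_N)$ for all $k<m$.
In both cases $V_N^{(1)}/\varepsilon_N\to M_mI_2(L)=C\,Z_1^{1-2a,2}$ in
$L^2(\Omega)$. For a general step, the rate becomes
$(N\gamma_N)^{2H}\varepsilon_N=C\gamma_N^{2H}N^{1-2a}$.

\medskip\noindent\emph{The Gaussian case.}
Here $q=1$ and $H\le3/4$, and the argument is the classical one. Take
$\gamma_N=1$. Then $V_N^{(1)}$ has the law of $\sum_j\lambda_j(\xi_j^2-1)$, where
the $\xi_j$ are independent $\mathcal N(0,1)$ variables and the $\lambda_j\ge0$
are the eigenvalues of the matrix $(r(i-j))_{0\le i,j<N}$. We have
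\begin{gather*}
\big(\sigma_N^{(1)}\big)^2=2\sum_j\lambda_j^2
=2\sum_{|\ell|<N}(N-|\ell|)\,r(\ell)^2\sim C\,N(\log N)^\delta,\\
\max_j\lambda_j\le\sum_{|\ell|<N}r(\ell)=O(N^{2H-1})=o\big(\sigma_N^{(1)}\big).
\end{gather*}
Thus $\sum_j\lambda_j^3=o\big((\sigma_N^{(1)})^3\big)$, and Lyapunov's central
limit theorem applies. \qed

\section{A technical lemma}\label{s:lemma}

\begin{lemma}\label{l:average}
Let $w$ be a bounded measurable $1$-periodic function with mean $\bar w$. Let
$n\ge1$ and $0<b<1/(2n)$. Then
\[
\int_0^1w(Nv)\,(\varphi^b_v)^{\otimes n}\,\rmd v\longrightarrow
\bar w\,L^{b,n}_{[0,1]}\qquad\text{in }L^2(\R^n).
\]
\end{lemma}

\begin{proof}
For $\phi\in L^1[0,1]$ we have
$\int_0^1w(Nv)\phi(v)\,\rmd v\to\bar w\int_0^1\phi(v)\,\rmd v$. This is
Fej\'er's lemma: it is clear for the indicator of an interval, and it extends by
linearity and density because $w$ is bounded. Take
$\phi(v)=(\varphi^b_v)^{\otimes n}(y)$, which is integrable whenever
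$L^{b,n}_{[0,1]}(y)<\infty$. We obtain convergence for almost every $y\in\R^n$.
It is dominated by $\|w\|_\infty L^{b,n}_{[0,1]}$, which is in $L^2(\R^n)$ by
\eqref{e:L}.
\end{proof}

\appendix
\section{Multiple Wiener--It\^o integrals}\label{s:app}

The following facts can be found in \cite[Section~1.1]{Nualart} and
\cite[Section~2.7]{NP}. For $n\ge1$, the map $I_n:L^2(\R^n)\to L^2(\Omega)$ is
linear with centered values, and
\begin{equation}\label{e:isom}
\E[I_n(f)^2]\le n!\,\|f\|^2,
\end{equation}
with equality if $f$ is symmetric. Integrals of different orders are orthogonal,
and $I_0$ is the identity on constants. For symmetric $f\in L^2(\R^m)$ and
$g\in L^2(\R^n)$,
\begin{equation}\label{e:product}
I_m(f)I_n(g)=\sum_{k=0}^{m\wedge n}k!\binom mk\binom nk
I_{m+n-2k}(f\otimes_kg),
\end{equation}
where $(f\otimes_kg)(y,z)=\int_{\R^k}f(y,x)g(z,x)\,\rmd x$ belongs to
$L^2(\R^{m+n-2k})$.

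For a symmetric $f\ne0$, the variable $I_2(f)$ has the law of
$\sum_j\lambda_j(\xi_j^2-1)$ with independent $\mathcal N(0,1)$ variables $\xi_j$
and $\lambda_1\ne0$. Conditioning on $(\xi_j)_{j\ge2}$ shows that this law has no
atom.

\end{document}
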